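# Irreducible Darboux matrices and the nondegeneracy of generalized Darboux transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A higher-order Darboux matrix is usually computed either by iterating first-order ones or by solving a linear system whose determinant is assumed not to vanish. Li and Wang showed that the two methods agree generically for $2\times2$ polynomial Lax pairs, and found examples that do not factor. This paper replaces the genericity assumption by exact criteria. For every $2\times2$ polynomial Lax pair, the irreducible monic Darboux matrices of all orders are classified and given by one formula. For the AKNS and vector AKNS hierarchies, a necessary and sufficient condition is found for the determinant not to vanish identically. It follows that all monic Darboux matrices split into first-order factors if and only if the Lax pair has no polynomial subsystem. The rank-one condition on the leading coefficient behind this result is shown to be sharp. The Kaup–Boussinesq and focusing NLS equations are worked out as examples.

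## 1 Introduction

The Darboux transformation (DT) produces solutions of an integrable equation from solutions of its linear problem [2, 3, 4]. Consider an $N\times N$ Lax pair, $N\ge2$,

$$\Phi_x=U(x,t;\lambda)\Phi,\qquad \Phi_t=V(x,t;\lambda)\Phi, \tag{1}$$

where $U,V$ are polynomials in $\lambda$ of degrees $p,q\ge1$ and $U_t-V_x+[U,V]=0$. Their coefficients are complex-valued and real-analytic on an open rectangle $\Omega\subset\mathbb R^2$. We write $\Phi$ for the fundamental solution equal to $I$ at a base point $(x_0,t_0)$. It is entire in $\lambda$.

A *monic Darboux matrix of order $n$* is a polynomial $D=\lambda^nI+\cdots$, with $C^1$ coefficients on a domain in $\Omega$, such that

$$\widetilde U=(D_x+DU)D^{-1},\qquad \widetilde V=(D_t+DV)D^{-1} \tag{2}$$

are polynomials in $\lambda$. It is *reducible* if on some open set it is a composition of two monic DTs of lower order, and *irreducible* otherwise. It is *decomposable* if on some open set it is a composition of $n$ first-order monic DTs.

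For $N=2$, Li and Wang [1] studied the linear system

$$\partial_\lambda^k\big(D\,b_j\big)\big|_{\lambda=\lambda_j}=0,\qquad 0\le k<m_j,\qquad \sum_j m_j=nN, \tag{3}$$

where the $b_j$ are vector solutions of (1). Their Theorems 7 and 8 say that (3) defines a Darboux matrix, and that every decomposable one arises in this way up to a scalar factor. They assume throughout that the relevant determinants are nonzero. They also exhibit an irreducible matrix of order two for the Kaup–Boussinesq equation. This leaves two questions: when do the determinants vanish identically, and what are all the irreducible Darboux matrices?

Several lines of earlier work bear on these questions. The first is the construction of DTs from matrix eigenvalues [3, 5], which applies wherever a certain matrix is invertible. The second is the divisor theory of matrix polynomials [6]. It gives sufficient conditions for splitting into linear factors, such as Krupnik's condition that all elementary divisors have degree at most two [7]. For real $2\times2$ polynomials, a factorization algorithm and examples without linear factors are given in [8]. The third is factorization in rational loop groups. Unitary loops always factor [9, 10]. General loops are products of simple elements when nilpotent elements or extra poles are allowed [11, 12], but the order is then not preserved. The fourth gives necessary conditions for a linear factor in derivative NLS systems [13]. Finally, for the scalar KP hierarchy, Segal and Wilson [14] proved that a tau function never vanishes identically along the $x$-flow. The corresponding statement is false for AKNS, and we determine exactly how it fails.

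Our main tool is a row-reduced polynomial solution of (3), which exists even when the determinant vanishes. Comparing its row degrees with the degree of $U$ forces the transformed Lax pair to be block triangular. This comparison adapts Bolibruch's argument for bounding the splitting type of a bundle with an irreducible connection [15].

The paper is arranged as follows.

(1) Section 2 shows that, for every $N$, all monic Darboux matrices come from (3), including the irreducible ones. This preparatory section adapts known ideas from [5, 6].

(2) Section 3 classifies the irreducible Darboux matrices for $N=2$ and all $n,p,q$ (Theorem 3). For the Kaup–Boussinesq equation, those of order greater than one have order two and occur only over constant seeds.

(3) Section 4 treats $U=\lambda J+Q$, where $J$ differs from a scalar matrix by a matrix of rank one. Theorem 4 decides when (3) is degenerate, and Theorem 5 decides when all Darboux matrices are decomposable. For the focusing NLS equation, the exceptional seeds are exactly the Darboux transforms of zero.

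(4) Section 5 shows that the result fails for every other constant $J$, although decomposability still holds for generic potentials when $J$ is diagonal (Theorem 6).

## 2 Monic DTs in general form

Let $\Lambda$ be a constant $m\times m$ matrix and $H$ an $N\times m$ matrix. For an entire matrix function $F=\sum F_k\lambda^k$ put

$$F*H=\sum_kF_kH\Lambda^k,\qquad\text{so that}\qquad (F_1F_2)*H=F_1*(F_2*H).$$

We call $(H(x,t),\Lambda)$ a *spectral pair of size $m$* if

$$H_x=U*H,\qquad H_t=V*H,$$

and the map $y\mapsto y*H$ from $\mathbb C[\lambda]^{1\times N}$ to $\mathbb C^{1\times m}$ is onto at some point.

The map is then onto at every point. Indeed, $H=\Phi*H(x_0,t_0)$, the matrix $\Phi^{-1}$ is entire, and an entire row may be replaced by its remainder modulo $\chi(\lambda)=\det(\lambda I-\Lambda)$.

After a constant change of basis, $\Lambda$ consists of Jordan blocks with eigenvalues $\lambda_j$ and sizes $m_j$. The columns of $H$ are then the first $m_j$ Taylor coefficients at $\lambda_j$ of solutions $b_j=\Phi\xi_j(\lambda)$, and $D*H=0$ is the system (3). Surjectivity means that the vectors $b_j(\lambda_j)$ belonging to the same eigenvalue are linearly independent. A pair with a single Jordan block is called a *chain* of length $m$.

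For $m=nN$ define

$$M=\begin{pmatrix}H\\ H\Lambda\\ \vdots\\ H\Lambda^{n-1}\end{pmatrix},\qquad \tau=\det M.$$

This is the determinant of (3), and it is analytic on $\Omega$. The pair is *degenerate* if $\tau\equiv0$ and *nondegenerate* otherwise.

At each point, $\mathcal M=\{y:y*H=0\}$ is a submodule of $\mathbb C[\lambda]^{1\times N}$ of codimension $m$. We use three facts.

- **(F1)** For $m=nN$, $\tau=0$ at a point if and only if $\mathcal M$ contains a nonzero row of degree less than $n$.
- **(F2)** Let $G$ be an $N\times N$ polynomial with $G*H=0$ and $\deg\det G=m$. Then its rows form a basis of $\mathcal M$, and $\det G$ is proportional to $\chi$. If $G$ is monic, then $\tau\ne0$.
- **(F3)** If such a $G$ is $C^1$ in $(x,t)$, then $(G_x+GU)G^{-1}$ and $(G_t+GV)G^{-1}$ are polynomials.

Fact (F1) restates the definition of $\tau$. For (F2), the rows of $G$ generate a submodule of $\mathcal M$ of codimension $\deg\det G=m$, hence all of $\mathcal M$. Multiplication by $\lambda$ on the quotient is represented by $\Lambda$, which gives the determinant. The last assertion follows from (F1). For (F3), differentiating $G*H=0$ gives $(G_x+GU)*H=0$, and similarly in $t$.

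**Theorem 1.** *(i) For a nondegenerate pair of size $nN$,*

$$D=\lambda^nI-H\Lambda^nM^{-1}\begin{pmatrix}I&\lambda I&\cdots&\lambda^{n-1}I\end{pmatrix}^{T} \tag{4}$$

*is a Darboux matrix on $\{\tau\ne0\}$, and $\det D=\chi$.*

*(ii) Every monic Darboux matrix on a domain $O$ has the form (4), with $\tau\ne0$ throughout $O$.*

**Proof.** (i) Formula (4) is the unique monic solution of $D*H=0$ of degree $n$. Apply (F2) and (F3).

(ii) Take the base point in $O$. Identify the quotient of $\mathbb C[\lambda]^{1\times N}$ by the rows of $D(x_0,t_0;\lambda)$ with $\mathbb C^{1\times nN}$. Let $\Lambda$ represent multiplication by $\lambda$, and let the rows of $H_0$ be the classes of the unit rows. Then $y*H_0$ is the class of $y$, so $H=\Phi*H_0$ defines a spectral pair.

By (2), $Z=D*H$ satisfies the linear equations $Z_x=\widetilde U*Z$ and $Z_t=\widetilde V*Z$. It vanishes at the base point, hence on $O$. Now apply (F2). QED.

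If $W\subset\mathbb C^m$ is $\Lambda$-invariant, then $(H|_W,\Lambda|_W)$ is again a spectral pair. We denote its objects by $\mathcal M_W,\tau_W,D_W$, and call $W$ nondegenerate when this pair is.

**Theorem 2.** *Let $D$ be given by (4), and let $0<k<n$.*

*(i) If $W$ is nondegenerate of dimension $kN$, then $D=D'D_W$ on $\{\tau\tau_W\neq0\}$, where $D'$ is a monic Darboux matrix for the Lax pair produced by $D_W$.*

*(ii) Every monic right factor of degree $k$ of $D$ at a single point is the value of such a $D_W$.*

*Consequently, $D$ is irreducible if and only if at no point it has a monic right factor of degree strictly between $0$ and $n$. It is decomposable if and only if there are nondegenerate subspaces $W_1\subset\cdots\subset W_n$ with $\dim W_k=kN$.*

**Proof.** (i) Since $\mathcal M\subset\mathcal M_W$, the quotient $D'=DD_W^{-1}$ is a monic polynomial. If $D_W$ transforms $U$ into $U_W$, then $D'_x+D'U_W=\widetilde UD'$. The same holds in $t$.

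(ii) The rows of the factor generate a module $\mathcal N\supset\mathcal M$ of codimension $kN$. The annihilator $W$ of $\{y*H:y\in\mathcal N\}$ is $\Lambda$-invariant and has dimension $kN$. At the given point $\mathcal M_W=\mathcal N$, so (F2) applies. Nested factors give nested subspaces, which proves the last statements. QED.

## 3 The case $N=2$

We begin with a lemma on a single matrix polynomial.

**Lemma 1.** *Let $P$ be a monic complex $2\times2$ polynomial of degree $n\ge2$ with no monic right factor of degree $1,\dots,n-1$. Then*

$$P=(\lambda-\lambda_0)^nI+h(\lambda)E,$$

*where $E\ne0$ is constant, $E^2=0$, and $h$ is a scalar polynomial with $\deg h<n$ and $h(\lambda_0)\ne0$.*

**Proof.** Let $\lambda_0$ be a root of $\det P$. After a constant conjugation, the first column of $P(\lambda_0)$ is zero. Let $f$ be the monic greatest common divisor of the first column of $P$, and put $\ell=\deg f$, so that $1\le\ell\le n$. By Euclid's algorithm there is $X\in SL_2(\mathbb C[\lambda])$ with

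$$XP=\begin{pmatrix}f&h\\0&g\end{pmatrix},\qquad \deg g=2n-\ell\ge\ell.$$

Choose a monic divisor $g_1$ of $g$ of degree $\ell$, and write $h=sg_1+h_1$ with $\deg h_1<\ell$. Then

$$XP=\begin{pmatrix}1&s\\0&g/g_1\end{pmatrix}\begin{pmatrix}f&h_1\\0&g_1\end{pmatrix}.$$

Thus $P$ has a monic right factor of degree $\ell$, and so $\ell=n$. The entry $P_{21}$ has degree less than $n$ and is divisible by $f$, so it vanishes. We may therefore take $X=I$.

Since $\deg f=\deg g$, some root $\mu$ of $fg$ has multiplicity $a$ in $f$ not exceeding its multiplicity in $g$. Suppose $a=0$. Then $P(\mu)$ has a null vector $v$ independent of $(1,0)^T$. Let $S$ have eigenvectors $(1,0)^T$ and $v$, with eigenvalues $\lambda_0$ and $\mu$. Writing $P=\sum P_k\lambda^k$, we get $\sum P_kS^k=0$. Hence $\lambda I-S$ is a right factor, a contradiction.

So $a\ge1$. Put $f_1=(\lambda-\mu)^a$ and $f_2=f/f_1$. These are coprime, so $h=f_2h_2+s_2f_1$ for polynomials $h_2,s_2$ with $\deg h_2<a$. Then

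$$P=\begin{pmatrix}f_2&s_2\\0&g/f_1\end{pmatrix}\begin{pmatrix}f_1&h_2\\0&f_1\end{pmatrix}.$$

Therefore $a=n$ and $f=g=(\lambda-\lambda_0)^n$. Finally $h(\lambda_0)\ne0$, since otherwise $(\lambda-\lambda_0)I$ is a factor. QED.

Write $z=\lambda-\lambda_0$, and let $[\,\cdot\,]_-$ denote the principal part at $\lambda_0$. For $e=(e_1,e_2)^T$ put $e^\perp=(-e_2,e_1)$, so that $e^\perp b=\det(e,b)$.

**Theorem 3 (Classification of irreducible DTs).** *Let $N=2$ and $n\ge2$.*

*(i) The irreducible monic Darboux matrices of order $n$ are exactly*

$$D=z^n\left(I-\left[\frac{b}{e^\perp b}\right]_-e^\perp\right), \tag{5}$$

*where $b$ is a solution of (1) analytic at $\lambda_0$, $e=b|_{\lambda=\lambda_0}$, and*

$$e^\perp b=z^n\rho,\qquad \rho\ \text{analytic at }\lambda_0,\qquad \rho(x,t;\lambda_0)\not\equiv0. \tag{6}$$

*The matrix (5) is regular exactly where $\rho(x,t;\lambda_0)\neq0$.*

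*(ii) For given $n$ and $\lambda_0$, such a matrix exists if and only if (1) has a nonzero solution $e$ at $\lambda_0$ such that, identically in $(x,t)$,*

$$e^\perp\big(U(\lambda)-U(\lambda_0)\big)e=O(z^n),\qquad e^\perp\big(V(\lambda)-V(\lambda_0)\big)e=O(z^n). \tag{7}$$

**Proof.** A nonzero solution $e$ vanishes nowhere. So we can choose a smooth vector $f(x,t)$ with $e^\perp f=1$ and write

$$b=\sigma e+\omega f,\qquad \omega=e^\perp b,\qquad \sigma|_{\lambda_0}=1.$$

(i) Assume (6), and consider the chain of length $2n$ defined by $b$. At a point where $\rho(\lambda_0)=0$, the row $z^{n-1}e^\perp$ lies in $\mathcal M$, so $\tau=0$. At any other point, (5) reads

$$D=z^nI+h\,ee^\perp,\qquad h\equiv-\sigma/\rho\pmod{z^n},\qquad \deg h<n.$$

Hence $Db=z^n(\sigma+h\rho)e+z^{2n}\rho f=O(z^{2n})$. By (F2), $\tau\ne0$ there, and $D$ is the Darboux matrix of the chain. Since $h(\lambda_0)=-1/\rho(\lambda_0)$, it is singular at the remaining points.

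The only invariant subspace of dimension $2k$ corresponds to truncating the chain to length $2k$. For $0<k<n$, the row $y=z^{\max(2k-n,0)}e^\perp$ has degree less than $k$ and satisfies $yb=O(z^{2k})$. All these truncations are therefore degenerate, and $D$ is irreducible by Theorem 2.

Conversely, let $D$ be irreducible. By Theorem 2 and Lemma 1, $D=z^nI+hE$ at each regular point. The number $\lambda_0$ is constant because $\det D=\chi$. The matrix $H$ maps the eigenspace of $\Lambda$ injectively into the line $\ker D(\lambda_0)$. So the spectral pair is a chain, defined by some $b$ with $Db=O(z^{2n})$.

Setting $z=0$ gives $Ee=0$, so $E$ is a nonzero multiple of $ee^\perp$. Then $hEb=O(z^n)$ gives $e^\perp b=O(z^n)$ at regular points, and by continuity everywhere. Since $\tau\not\equiv0$, the first part of the proof gives (6) and (5).

(ii) Put $\Delta=U(\lambda)-U(\lambda_0)$. Differentiating $\omega=\det(e,b)$ gives

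$$\omega_x=\big(\operatorname{tr}U(\lambda_0)+e^\perp\Delta f\big)\,\omega+\sigma\,e^\perp\Delta e,$$

and there is a similar equation in $t$. As $\sigma|_{\lambda_0}=1$, (6) implies (7).

Conversely, under (7) the first $n$ Taylor coefficients of $\omega$ satisfy homogeneous linear equations in $x$ and $t$. Take $b=e+z^nf$ at the base point. These coefficients vanish there, hence everywhere, and $\rho=1$ at the base point. QED.

**Remark 1.** For $n=1$, (5) is the first-order matrix with the same pole in [1, Theorem 1]. The higher irreducible matrices appear exactly when the denominator of that formula vanishes to a higher finite order, identically in $(x,t)$.

Call (1) *triangular* if there is a nowhere zero vector $e(x,t)$ such that $e_x-Ue$ and $e_t-Ve$ are parallel to $e$ for all $\lambda$.

**Corollary 1.** *For $N=2$, every monic DT is, on a dense open set, a composition of first-order DTs and DTs of the form (5). If (1) is not triangular, its irreducible Darboux matrices have order at most $\max(p,q)$. If it is triangular, every order occurs.*

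**Proof.** Take a maximal nested sequence of nondegenerate invariant subspaces. By Theorem 2 the successive quotients are irreducible, so Theorem 3 applies to those of order at least two.

For $n>\max(p,q)$, (7) says that both polynomials vanish identically, so (1) is triangular. Conversely, for a triangular pair, a solution at $\lambda_0$ that starts on the line spanned by $e$ stays on it. It then satisfies (7) for all $n$. QED.

The bound is attained by the non-triangular pair $U=V=\begin{pmatrix}0&1\\ \lambda^p&0\end{pmatrix}$, with $\lambda_0=0$, $e=(1,0)^T$ and $n=p$.

**Example: The Kaup–Boussinesq equation**

The system

$$u_t+w_x+\tfrac32uu_x=0,\qquad w_t-\tfrac14u_{xxx}+\tfrac12uw_x+wu_x=0$$

has the Lax pair [1]

$$U=\begin{pmatrix}0&1\\ w+\lambda u-\lambda^2&0\end{pmatrix},\qquad V=-\left(\lambda+\frac u2\right)U+\frac14\begin{pmatrix}u_x&0\\ u_{xx}&-u_x\end{pmatrix}.$$

Here

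$$e^\perp\big(U(\lambda)-U(\lambda_0)\big)e=-e_1^2\,z\,(z+2\lambda_0-u),$$

and $e_1\not\equiv0$ because $e_2=(e_1)_x$. So (7) with $n\ge2$ forces $n=2$ and $u\equiv2\lambda_0$. The equations then make $w$ constant.

For a constant seed, $V=-(z+u)U$. The second condition in (7) becomes $e^\perp U(\lambda_0)e=0$. Thus $e$ is parallel to $(1,\kappa)^T$, where $\kappa^2=w+u^2/4$.

Write $b$ as a scalar multiple of $(1,\kappa+z^2\eta)^T$. Modulo $z^2$, the Riccati equations are $\eta_x=-(1+2\kappa\eta)$ and $\eta_t=(z+u)(1+2\kappa\eta)$. With $\theta=x-(z+u)t$ and arbitrary constants $c_0,c_1$, their solutions modulo $z^2$ are

$$\eta=(c_0+c_1z)\exp(-2\kappa\theta)-\frac1{2\kappa}\quad(\kappa\ne0),\qquad \eta=c_0+c_1z-\theta\quad(\kappa=0).$$

Expand $\eta=\eta_0+\eta_1z+O(z^2)$. The complete list of irreducible Darboux matrices of order greater than one is then

$$D=z^2I-\left(\frac1{\eta_0}-\frac{\eta_1}{\eta_0^2}z\right)\begin{pmatrix}-\kappa&1\\-\kappa^2&\kappa\end{pmatrix}. \tag{8}$$

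**Remark 2.** For $u=w=0$, $c_0=-1$ and $c_1=0$, (8) is the example obtained by a limit in [1, Section 5.2]. It solves (3) for a chain of length four, with $\tau\ne0$ when $x\ne-1$. So invertibility of (3) does not imply decomposability. Corollary 2 of [1] needs the intermediate determinants to be nonzero as well.

## 4 The case of a rank-one leading coefficient

In this section $N$ is arbitrary and

$$U=\lambda J+Q,\qquad \operatorname{rank}(J-cI)\le1\ \text{ at each point, for some scalar }c. \tag{9}$$

For $N=2$ this holds whenever $p=1$.

We say that (1) is *of AKNS type* if $J=c_1I+c_2R_0$, with $R_0$ a rank-one projector and constants $c_1$ and $c_2\ne0$, and if there is a formal series $R=\sum_{k\ge0}R_k\lambda^{-k}$ with

$$R^2=R,\qquad R_x=[U,R],\qquad V=\varphi(\lambda)R+\psi(\lambda)I+O(1)$$

for scalar polynomials $\varphi,\psi$. Here $O(1)$ refers to $\lambda\to\infty$. This is the usual resolvent construction of the AKNS and vector AKNS flows, which include the NLS, mKdV and Manakov equations.

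A *subsystem of rank $r$*, $0<r<N$, is an $r\times N$ polynomial $Y$ such that

$$Y_x+YU=AY,\qquad Y_t+YV=BY \tag{10}$$

for some $r\times r$ polynomials $A,B$. All coefficients are required to be analytic on some domain $O\subset\Omega$, and $Y$ must have rank $r$ over $\mathbb C(\lambda)$ at each point of $O$. Thus $Y$ maps solutions of (1) to solutions of a smaller Lax pair. If only the first equation is imposed, $Y$ is an *$x$-subsystem*.

Let $d(Y)$ be the largest degree of an $r\times r$ minor of $Y$. Given a spectral pair, put

$$\nu(Y)=\max_{O}\ \dim\{(yY)*H:\ y\in\mathbb C[\lambda]^{1\times r}\}.$$

This counts the conditions in (3) that remain independent when each $b_j$ is replaced by $Yb_j$. For $r=1$ and distinct $\lambda_j$, it equals $\sum_j\max(m_j-\operatorname{ord}_{\lambda_j}Yb_j,\,0)$.

The next lemma is the classical row reduction of polynomial matrices [16], applied with parameters.

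**Lemma 2.** *For every spectral pair of size $m$ there is a polynomial $G$, with analytic coefficients on some domain, such that $G*H=0$ and*

$$G=\operatorname{diag}(\lambda^{d_1},\dots,\lambda^{d_N})\,\widehat G,\qquad \widehat G=G_0+O(\lambda^{-1}),$$

*where $G_0$ is invertible, $d_1\le\dots\le d_N$ and $\sum d_i=m$.*

**Proof.** Let $\mathbb F$ be the field of fractions of the analytic functions on $\Omega$. The kernel of $y\mapsto y*H$ in $\mathbb F[\lambda]^{1\times N}$ is free of rank $N$ and has codimension $m$. Choose a basis whose row degrees $d_i$ have the least sum.

Its matrix $G_0$ of leading row coefficients is invertible, since a dependence among its rows would allow one degree to be lowered. Hence $\sum d_i=\deg\det G=m$. Now restrict to a domain where the denominators and $\det G_0$ do not vanish. QED.

**Theorem 4 (Nondegeneracy criterion).** *Assume (9). A spectral pair of size $nN$ is nondegenerate if and only if*

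$$\nu(Y)+d(Y)\ge rn \tag{11}$$

*for every $x$-subsystem $Y$, where $r$ is the rank of $Y$. For a Lax pair of AKNS type it is enough to test subsystems.*

**Proof.** (1) Suppose the pair is nondegenerate, and fix a point of $O$ where $\tau\ne0$. The rows $y$ with $(yY)*H=0$ form a module whose basis matrix $C$ satisfies $\deg\det C\le\nu(Y)$. By (F2), $CY=XD$ for a polynomial $X$ of rank $r$. Taking $r\times r$ minors gives

$$\det C\cdot{\textstyle\bigwedge^r}Y={\textstyle\bigwedge^r}X\cdot{\textstyle\bigwedge^r}D.$$

The matrix $\bigwedge^rD$ is monic of degree $rn$, so the right side has degree at least $rn$. This proves (11).

(2) Suppose the pair is degenerate, and take $G$ from Lemma 2. If all $d_i$ were equal to $n$, then $G_0^{-1}G$ would be monic, contrary to (F2). Hence $d_1<n<d_N$.

By (F3), $\widetilde U=(G_x+GU)G^{-1}$ is a polynomial. Put

$$\widehat U=(\widehat G_x+\widehat GU)\widehat G^{-1}=\lambda\widehat J+O(1),\qquad \widehat J=G_0JG_0^{-1}.$$

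Then

$$\widetilde U_{ij}=\lambda^{d_i-d_j}\widehat U_{ij}=\lambda^{1+d_i-d_j}\big(\widehat J_{ij}+O(\lambda^{-1})\big).$$

Since the left side is a polynomial,

$$\widetilde U_{ij}=\widehat J_{ij}\quad\text{if }d_j=d_i+1,\qquad \widetilde U_{ij}=\widehat J_{ij}=0\quad\text{if }d_j\ge d_i+2. \tag{12}$$

Split the indices into groups $I_-,I_0,I_+$, according as $d_i<n$, $d_i=n$ or $d_i>n$. The group $I_0$ may be empty, in which case its blocks count as zero. By (12), $\widehat J_{-+}=0$. So $\widehat J-cI$ has the submatrix

$$\begin{pmatrix}\widehat J_{-0}&0\\ \widehat J_{00}-cI&\widehat J_{0+}\end{pmatrix},$$

whose rank is at least $\operatorname{rank}\widehat J_{-0}+\operatorname{rank}\widehat J_{0+}$. By (9), one of these two blocks vanishes at each point. By analyticity, one of them vanishes identically.

Put $r=|I_-|$ if $\widehat J_{-0}\equiv0$, and $r=|I_-|+|I_0|$ otherwise. In both cases

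$$\widetilde U_{ij}=0\ \ (i\le r<j),\qquad d_r<d_{r+1},\qquad d_1+\dots+d_r<rn.$$

The first $r$ rows of $G$ therefore form an $x$-subsystem $Y$. It has $\nu(Y)=0$ and $d(Y)<rn$, so (11) fails.

(3) For a Lax pair of AKNS type, we show that this $Y$ also satisfies the second equation in (10). Let $\mathfrak p$ be the algebra of matrices whose entries with $i\le r<j$ vanish. All coefficients of $\widehat U$ lie in $\mathfrak p$.

Put $\widehat R=\widehat GR\widehat G^{-1}=\sum\widehat R_k\lambda^{-k}$. Then $\widehat R^2=\widehat R$ and $\widehat R_x=[\widehat U,\widehat R]$. Also $\widehat R_0\in\mathfrak p$, because $\widehat J=c_1I+c_2\widehat R_0$. If $\widehat R_0,\dots,\widehat R_{k-1}\in\mathfrak p$, these two equations give

$$\widehat R_0\widehat R_k+\widehat R_k\widehat R_0-\widehat R_k\in\mathfrak p,\qquad \widehat R_0\widehat R_k-\widehat R_k\widehat R_0\in\mathfrak p.$$

Adding them gives $(2\widehat R_0-I)\widehat R_k\in\mathfrak p$. Since $(2\widehat R_0-I)^2=I$, we get $\widehat R_k\in\mathfrak p$. By induction this holds for all $k$.

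Now $\widehat V=(\widehat G_t+\widehat GV)\widehat G^{-1}$ equals $\varphi\widehat R+\psi I+O(1)$. So for $i\le r<j$, the polynomial $\widetilde V=(G_t+GV)G^{-1}$ has entries

$$\widetilde V_{ij}=\lambda^{d_i-d_j}\widehat V_{ij}=O(\lambda^{-1}).$$

These entries vanish, and $Y$ is a subsystem. QED.

The next lemma holds for every Lax pair (1).

**Lemma 3.** *If some chain of length $kN$ is degenerate, then some monic Darboux matrix is not decomposable.*

**Proof.** Let the chain come from $b=\Phi\xi(\lambda)$ at $\lambda_0$. Renumber the components so that the first one satisfies $\xi_1(\lambda_0)\ne0$. Put $n=kN$, $z=\lambda-\lambda_0$, and

$$\tilde\xi=\xi+s\,(0,z^n,z^{2n},\dots,z^{(N-1)n})^T,\qquad s\in\mathbb C.$$

Consider the chain of length $nN$ defined by $\Phi\tilde\xi$. Up to sign, $\tau(x_0,t_0)$ is the determinant of the first $nN$ Taylor coefficients of the functions $z^a\tilde\xi_i$, where $0\le a<n$ and $1\le i\le N$. It is a polynomial in $s$, and the coefficient of $s^{(N-1)n}$ is $\pm\xi_1(\lambda_0)^n$. So the chain is nondegenerate for some $s$.

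Its only invariant subspace of dimension $kN$ gives the original chain, because $\tilde\xi\equiv\xi\pmod{z^{kN}}$. By Theorem 2, its Darboux matrix is not decomposable. QED.

**Theorem 5 (Decomposability criterion).** *For a Lax pair of AKNS type the following are equivalent.*

*(a) It has no subsystem.*

*(b) Every spectral pair whose size is divisible by $N$ is nondegenerate.*

*(c) Every monic Darboux matrix is decomposable.*

*When they hold, every factorization $\det D=\chi_1\cdots\chi_n$ into monic polynomials of degree $N$ is realized, on a dense open set, by a factorization $D=D^{[n]}\cdots D^{[1]}$ into first-order Darboux matrices with $\det D^{[k]}=\chi_k$.*

**Proof.** Theorem 4 gives (a)$\Rightarrow$(b).

Assume (b). Triangularize $\Lambda$ with the roots of $\chi_1$ first, then those of $\chi_2$, and so on. This gives invariant subspaces $W_1\subset\dots\subset W_n$ with $\dim W_k=kN$, all nondegenerate. Theorem 2 gives (c), and $\det D_{W_k}=\chi_1\cdots\chi_k$ gives the last statement.

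Finally, suppose $Y$ is a subsystem on $O$, and take the base point in $O$. Choose a nonzero polynomial vector $\xi$ with $Y(x_0,t_0;\lambda)\xi=0$, and a point $\lambda_0$ with $\xi(\lambda_0)\ne0$. Put $b=\Phi\xi$. By (10), $Yb$ satisfies homogeneous linear equations, so $Yb=0$ on $O$. If $k$ exceeds the degree of the first row of $Y$, the chain of length $kN$ defined by $b$ is degenerate by (F1). By Lemma 3, (c) fails. QED.

**Example: The focusing NLS equation**

The equation $\mathrm iu_t=u_{xx}+2|u|^2u$ has the Lax pair of AKNS type

$$U=\begin{pmatrix}\lambda&u\\-\bar u&-\lambda\end{pmatrix},\qquad V=-2\mathrm i\lambda U-\mathrm i\begin{pmatrix}|u|^2&u_x\\ \bar u_x&-|u|^2\end{pmatrix}.$$

**Corollary 2.** *For an analytic seed $u$, statements (b) and (c) fail if and only if $u$ is obtained, on some open set, from the zero solution by a monic DT. In particular, they hold for every nonzero plane wave $u=a\exp(-2\mathrm i|a|^2t)$.*

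**Proof.** Suppose $D$ takes the zero solution to $u$. The Lax pair of the zero solution is diagonal, so the first row of the polynomial $\chi D^{-1}$ is a subsystem for $u$.

Conversely, let $Y=(\alpha,\beta)$ be a subsystem. After shrinking the domain, divide out the common factor of $\alpha$ and $\beta$. The multipliers $A,B$ remain polynomials, since $Y$ now has a polynomial right inverse.

Put $f^\dagger(\lambda)=\overline{f(-\bar\lambda)}$. By the symmetry of $U$ and $V$, the row $(-\beta^\dagger,\alpha^\dagger)$ is a subsystem with multipliers $A^\dagger,B^\dagger$. By (10), the leading coefficient of $Y$ is a left eigenvector of $\sigma_3=\operatorname{diag}(1,-1)$. Using the symmetry and rescaling, we may thus assume that $\alpha$ is monic of degree $d$ and $\deg\beta<d$.

The first equation in (10) reads

$$\alpha_x+\lambda\alpha-\bar u\beta=A\alpha,\qquad \beta_x+u\alpha-\lambda\beta=A\beta.$$

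It gives $A=\lambda$ and $\beta/\alpha=u/(2\lambda)+O(\lambda^{-2})$. The first component of the second equation then gives $B=-2\mathrm i\lambda^2$.

If $d=0$, then $u=0$. Otherwise, the monic matrix with rows $(\alpha,\beta)$ and $(-1)^d(-\beta^\dagger,\alpha^\dagger)$ takes $(U,V)$ to $(\lambda\sigma_3,-2\mathrm i\lambda^2\sigma_3)$. Its adjugate is a monic Darboux matrix taking zero to $u$. Theorem 5 now gives the equivalence.

For a plane wave, a subsystem would give a rational function $\gamma=\beta/\alpha=O(\lambda^{-1})$ with

$$\gamma_x=2\lambda\gamma-u-\bar u\gamma^2.$$

This equation determines the Laurent coefficients of $\gamma$ recursively, and they do not depend on $x$. Hence $\bar u\gamma^2-2\lambda\gamma+u=0$. This is impossible, because $\lambda^2-|a|^2$ is not a square in $\mathbb C(\lambda)$. QED.

## 5 The case of a general leading coefficient

Under (9), Theorems 4 and 2 show that the absence of $x$-subsystems implies (b) and (c). We now show that (9) cannot be weakened.

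Analytic functions $u_1,\dots,u_k$ on an interval are *differentially independent* if they and all their derivatives are algebraically independent over $\mathbb C$. Such functions exist, by a classical argument. Take convergent power series whose coefficients are jointly algebraically independent over $\mathbb Q$. A relation over $\mathbb C$ would make the Wronskian of finitely many distinct differential monomials vanish. This Wronskian is a nonzero differential polynomial over $\mathbb Z$, so evaluating it at $0$ gives a contradiction.

**Lemma 4.** *Let $u=(u_1,\dots,u_k)$ be differentially independent, and let $s=(s_1,\dots,s_l)$ be analytic functions with $s_i'\in\mathbb C(s,u)$. Then $u_1,\dots,u_k$ are algebraically independent over $\mathbb C(s)$.*

**Proof.** Otherwise, after renumbering, $u_1$ is algebraic over $\mathbb K(s)$, where $\mathbb K$ is generated over $\mathbb C$ by $u_2,\dots,u_k$ and all their derivatives. Let $\mathbb L$ be the field of meromorphic functions on the interval that are algebraic over $\mathbb K(s)$.

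Differentiation maps $\mathbb K(s)$ into $\mathbb L$, and hence maps $\mathbb L$ into itself. So $\mathbb L$ contains all derivatives of $u_1$, which are algebraically independent over $\mathbb K$. But $\mathbb L$ has transcendence degree at most $l$ over $\mathbb K$. QED.

**Theorem 6.** *Let $J$ be a constant $N\times N$ matrix.*

*(i) Suppose $\operatorname{rank}(J-cI)\ge2$ for all $c$. Then there is a Lax pair with $U=\lambda J+Q$ that has no $x$-subsystem, and for which both (b) and (c) fail.*

*(ii) Suppose $J=\operatorname{diag}(J_1,\dots,J_N)$ is not scalar, $U=\lambda J+Q$, and $Q_{ab}=0$ whenever $J_a=J_b$. If the remaining entries of $Q(\cdot,t_0)$ are differentially independent for some $t_0$, then (b) and (c) hold.*

**Proof.** Let $\varepsilon_i$ be the unit vectors and $E_{ab}$ the matrix units.

(i.1) *A family of conjugates of $J$.* The hypothesis forces $N\ge3$. Choose a vector $v$ outside the kernel and the image of $J-cI$ for every eigenvalue $c$. The rows annihilating $v$ and $Jv$ form a space of dimension $N-2$.

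If all its nonzero rows were left eigenvectors of $J$, they would share an eigenvalue $c$. The image of $J-cI$ would then lie in the span of $v$ and $Jv$, and would equal it by the rank hypothesis. This contradicts the choice of $v$. So some nonzero row $y$ with $yv=yJv=0$ is not a left eigenvector.

Take a basis whose first vector is $v$ and whose last coordinate is $y$. In it, $J$ becomes a matrix $J'$ with

$$J'_{N1}=0,\qquad J'_{i1}\ne0,\qquad J'_{Nj}\ne0\qquad\text{for some }1<i,j<N.$$

Let $\mathcal P$ be the group of invertible block upper triangular matrices with diagonal blocks of sizes $1,N-2,1$. Every $gJ'g^{-1}$ with $g\in\mathcal P$ has zero $(N,1)$ entry.

The linear span of these matrices is stable under diagonal conjugation, so it contains $E_{i1}$ and $E_{Nj}$. It is also stable under commutators with the Lie algebra of $\mathcal P$. Commutators with the middle block give $E_{k1}$ and $E_{Nk}$ for all $1<k<N$. Commutators with $E_{1N}$ then give $E_{kN}$ and $E_{1k}$. These generate the full matrix algebra, so the matrices $gJ'g^{-1}$ have no common nontrivial invariant subspace.

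(i.2) *A degenerate chain.* Let $S$ be the nilpotent matrix acting by

$$\varepsilon_N\mapsto\varepsilon_1\mapsto\varepsilon_2\mapsto\dots\mapsto\varepsilon_{N-1}\mapsto0.$$

For a vector $w$ with $w_N=1$, let $T$ have columns $Sw,\varepsilon_2,\dots,\varepsilon_N$. Then $T$ is unipotent and $\varepsilon_N^TT=\varepsilon_N^T$. Choose $g(x)\in\mathcal P$ whose free entries are differentially independent, and put

$$L=TgJ'g^{-1}T^{-1}.$$

Since $\varepsilon_N^TLSw=(gJ'g^{-1})_{N1}=0$, the equation $w'=-LSw$ is consistent with $w_N=1$. Take a local analytic solution, and set

$$U^\flat=L(\lambda I-S),\qquad \Lambda=S,\qquad H=I-w\varepsilon_N^T.$$

As $HS=S$, we have

$$U^\flat*H=LHS-LSH=LSw\varepsilon_N^T=H_x.$$

Also $H\varepsilon_{N-1}\ne0$ and $\det H=1-w_N=0$. Thus $(H,S)$ is a degenerate chain of length $N$.

Replace $x$ by $x+t$ and take $V^\flat=U^\flat$ to obtain a Lax pair. A $\lambda$-independent gauge transformation turns its leading coefficient $L$ into $J$, and preserves degenerate chains and $x$-subsystems. So (b) fails, and (c) fails by Lemma 3.

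(i.3) *There is no $x$-subsystem.* Suppose $Y$ is one, of rank $r$, for $U^\flat$, and fix $t$. The row $\pi=\bigwedge^rY$ satisfies

$$\pi_x+\pi\,(U^\flat)^{(r)}=a\,\pi,$$

where $X^{(r)}$ denotes the action of $X$ on $\bigwedge^r$ as a derivation, and $a$ is a scalar polynomial.

After shrinking the interval and rescaling, $\pi=\pi_d\lambda^d+\dots+\pi_0$ with one component of $\pi_d$ equal to $1$. Then $\deg a\le1$. The terms in $\lambda^{d+1}$ and $\lambda^d$ of that component express $a$ polynomially in the coefficients of $\pi$ and $U^\flat$. So Lemma 4 applies, with $u$ the free entries of $g$ and $s$ the entries of $w,\pi_0,\dots,\pi_d$.

The term in $\lambda^{d+1}$ says that $\pi_dL^{(r)}$ is parallel to $\pi_d$. After clearing $\det g$, this is a system of polynomial equations in the entries of $g$ with coefficients in $\mathbb C(s)$. By Lemma 4 all these coefficients vanish. Hence, at a fixed $x$, the relation holds for every $g\in\mathcal P$.

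The row $\pi_d=\lim_{\lambda\to\infty}\lambda^{-d}\pi$ is the Plücker vector of an $r$-dimensional subspace. That subspace is therefore invariant under every $TgJ'g^{-1}T^{-1}$, which contradicts (i.1).

(ii) We use the Lie bracket argument familiar from control theory. Fix $t=t_0$, and suppose a pair of size $nN$ is degenerate. Let $\mathcal I$ be the ideal of polynomials in an $N\times nN$ matrix $Z$ that vanish at $Z=H(x)$ for all $x$. Regarded as such a polynomial, $\tau$ lies in $\mathcal I$.

For a matrix polynomial $F(\lambda)$ with constant coefficients, let $\partial_F$ be differentiation along the vector field $Z\mapsto F*Z$. For $\phi\in\mathcal I$,

$$0=\frac{d}{dx}\phi(H)=(\partial_{\lambda J}\phi)(H)+\sum_{J_a\ne J_b}Q_{ab}\,(\partial_{E_{ab}}\phi)(H).$$

By Lemma 4, with $s$ the entries of $H$, each term vanishes separately. So the Lie algebra $\{F:\partial_F\mathcal I\subset\mathcal I\}$ contains $\lambda J$ and every $E_{ab}$ with $J_a\ne J_b$.

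Brackets with $\lambda J$ give $\lambda^kE_{ab}$ for these indices. If $a\ne b$ and $J_a=J_b$, then $\lambda^kE_{ab}=[\lambda^kE_{ac},E_{cb}]$ for any $c$ with $J_c\ne J_a$. Hence the algebra contains $F=f(\lambda)E_{ab}$ for every polynomial $f$ and all $a\ne b$.

Since $F^2=0$, Taylor's formula shows that $\mathcal I$ is stable under the substitution $Z\mapsto(I+F)*Z$. These elementary matrices generate $SL_N(\mathbb C[\lambda])$, and a constant invertible matrix only rescales $\tau$. Therefore

$$\tau(X*H)=0\qquad\text{for all }X\in GL_N(\mathbb C[\lambda]). \tag{13}$$

We now use [6, Theorem 1.7]: if $f_1\mid\dots\mid f_N$ are monic scalar polynomials whose degrees sum to $nN$, then some monic $N\times N$ polynomial of degree $n$ has Smith form $\operatorname{diag}(f_1,\dots,f_N)$.

Fix $x$, and let $G$ be a basis matrix of $\mathcal M$. By that theorem there are $X,X_1\in GL_N(\mathbb C[\lambda])$ such that $P=X_1GX^{-1}$ is monic of degree $n$. Then $P*(X*H)=0$. The pointwise statement (F2) gives $\tau(X*H)\ne0$, contrary to (13). This proves (b), and (c) follows from Theorem 2. QED.

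## 6 Conclusions

For $2\times2$ polynomial Lax pairs, the first-order Darboux matrices and the family (5) are all the irreducible monic Darboux matrices, and (7) decides which orders occur. For Lax pairs of AKNS type of any size, the invertibility assumption of [1] is replaced by the exact inequality (11). All monic Darboux matrices of such a pair are decomposable precisely when it has no subsystem. For a constant leading coefficient, the rank condition (9) is exactly what makes the absence of $x$-subsystems sufficient.

Nondegeneracy here means $\tau\not\equiv0$, so the transformed solution may still have singularities. The intermediate factors need not respect a reality condition. For $N\ge3$, Theorem 2 characterizes irreducibility, but we do not obtain an explicit list comparable to (5).
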